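\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\reg}{\mathrm{reg}}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
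\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Divisors and subvarieties of hypercomplex\\[1mm] nilmanifolds: short proofs and a correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
A hypercomplex nilmanifold $X=\Gamma\backslash G$ carries a 2-sphere of invariant complex structures $L$. Abasheva and Verbitsky stated two theorems about the complex manifold $X_L$ for $L$ outside a countable set. The first says that $X_L$ has algebraic dimension zero. We give a short direct proof of the stronger fact that $X_L$ has no divisors. The second says that, if the hypercomplex structure is abelian, every irreducible subvariety of $X_L$ is locally homogeneous and trianalytic. We show that trianalyticity can fail, even for all $L$ at once. We give an elementary proof of local homogeneity. We also prove that each irreducible subvariety is a hypercomplex nilmanifold for a structure of its own, and that those passing through almost any point are trianalytic.
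\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Subvarieties in a twistor family}

Three complex structures $I,J,K$ on a manifold $X$ form a {\bf hypercomplex structure} if $IJ=-JI=K$. The quaternions then act on $TX$, and each point of the sphere
\[ S^2=\{L\in\HH\mid L^2=-1\} \]
makes $X$ into a complex manifold $X_L$. A subset which is complex analytic in every $X_L$ is called {\bf trianalytic}. We say that a statement holds for {\bf generic} $L$ if it holds outside a countable subset of $S^2$.

When $X$ is compact hyperk\"ahler, a generic $X_L$ is very far from being algebraic. Fujiki \cite{Fu} showed that its {\bf algebraic dimension}, the transcendence degree of its field of meromorphic functions, is zero. Verbitsky \cite{V} showed that its subvarieties are all trianalytic. Both statements fail for hypercomplex Hopf manifolds. Soldatenkov and Verbitsky \cite{SV} recovered a part of them for HKT manifolds with holonomy in $SL(n,\HH)$: a generic $X_L$ has no divisors, and its subvarieties of codimension two are trianalytic. They also asked whether the subvarieties of a generic $X_L$ are nilmanifolds when $X$ is a hypercomplex nilmanifold.

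\subsection{The case of nilmanifolds}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, and $\Gamma\subset G$ a cocompact lattice. A left-invariant hypercomplex structure on $G$ makes $X=\Gamma\backslash G$ a {\bf hypercomplex nilmanifold}. It is {\bf abelian} if $[Lx,Ly]=[x,y]$ for all $x,y\in\g$ and $L=I,J,K$. The paper of Abasheva and Verbitsky \cite{AV} has two main statements.\footnote{All references to \cite{AV} are to the arXiv version of March 2021.}

\begin{description}
\item[(A)] (\cite[Theorem 1.8]{AV}) For any hypercomplex nilmanifold $X$ and generic $L$, the algebraic dimension of $X_L$ is zero.
\item[(B)] (\cite[Theorems 1.9 and 5.2]{AV}) If $X$ is abelian and $L$ is generic, every irreducible subvariety of $X_L$ is a locally homogeneous submanifold (Definition \ref{lh}) and is trianalytic.
\end{description}

The proof of (A) in \cite{AV} rests on a theorem of Fino, Grantcharov and Verbitsky \cite{FGV}, by which meromorphic functions on a complex nilmanifold come from its Albanese torus. That theorem is proved by pulling back a K\"ahler form from the algebraic reduction and averaging it. One shows that the kernel of the average is holomorphic, then that it is an ideal, and one applies the Benson--Gordon theorem \cite{BG} to the quotient. To get (A), one identifies the Albanese torus of a generic $X_L$ with a quaternionic Albanese torus, and applies Fujiki's theorem.

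The argument for (B) is an induction over a tower of principal torus bundles. It uses Verbitsky's theorem, the total geodesy of trianalytic subvarieties, Stein factorization, purity of branch and exceptional loci, and a lemma excluding multisections. In later work, Gorginyan \cite{Go} studied the absence of curves for a larger class of nilmanifolds.

\subsection{Main results}

The first result contains (A) in full.

\begin{theorem}\label{thmA}
Let $X$ be a hypercomplex nilmanifold. For generic $L$, the manifold $X_L$ contains no divisors. In particular, its algebraic dimension is zero.
\end{theorem}
\begin{pf} Section \ref{secA}. \end{pf}

Statement (B) cannot be proved at its stated strength, because its trianalyticity assertion is false.

\begin{theorem}\label{thmC}
There is an abelian hypercomplex nilmanifold $X$ of real dimension $12$ such that, for every $L\in S^2$, the manifold $X_L$ contains a two-dimensional complex torus which is not trianalytic.
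\end{theorem}
\begin{pf} Section \ref{secC}. \end{pf}

The next theorem contains the rest of (B), and two substitutes for the false assertion. Part (ii) confirms the formulation in the abstract of \cite{AV}, as long as the hypercomplex structure on a subvariety is not required to be the restricted one.

\begin{theorem}\label{thmB}
Let $X$ be an abelian hypercomplex nilmanifold. For generic $L$ the following holds.
\begin{description}
\item[(i)] Every irreducible subvariety $Z\subset X_L$ is a locally homogeneous submanifold of even complex dimension.
\item[(ii)] Every such $Z$ is an abelian hypercomplex nilmanifold, for a hypercomplex structure which has $L|_Z$ as one of its complex structures.
\item[(iii)] The union of those $Z$ which are not trianalytic has measure zero in $X$.
\end{description}
\end{theorem}
\begin{pf} Subsection \ref{secB}. \end{pf}

To prove Theorem \ref{thmA}, we attach to a divisor a closed semipositive form on $\g$. Certain inner automorphisms move this form along a straight line inside the semipositive cone. The cone contains no lines, and this forces $[\g,\g]$ into the kernel of the form. The divisor therefore comes from a torus, and yields a non-zero integral semipositive form. There are only countably many integral forms, and none of them is non-zero and semipositive for generic $L$. The argument needs no algebraic reduction, no Albanese varieties, and none of the theorems of \cite{FGV}, \cite{BG}, \cite{Fu}.

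For Theorem \ref{thmB} (i) we keep two ideas of \cite{AV}: the induction over torus bundles, and the reduction to a subvariety which is generically finite over the base. The other tools listed above are replaced by a parity argument on tori and by Hartogs extension of one 1-form. Genericity is imposed only on the finitely many structure tori of the tower.

\section{Preliminaries}

Subvarieties are closed complex analytic subsets, their dimensions are complex, and a divisor is a non-empty subvariety of pure codimension one. We use the basic theory of analytic sets freely (see \cite{De}). In particular, integration over the smooth locus $Z_\reg$ of a pure-dimensional subvariety $Z$ is a closed current with support $Z$ (Lelong), and a compact $Z$ has an integral homology class.

\subsection{Complex nilmanifolds}\label{prelim}

The group $G$ acts on $X=\Gamma\backslash G$ from the right. Left-invariant tensors on $G$ descend to $X$, where we call them {\bf invariant}. Thus every tangent space of $X$ is identified with $\g$, and $v\in\g$ is a vector field with flow $x\mapsto x\exp(tv)$. These flows preserve the invariant volume form $\Vol$, which we normalize by $\int_X\Vol=1$.

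The {\bf lower} and {\bf upper central series} are defined by
\[ \g_0=\g,\quad \g_{k+1}=[\g,\g_k],\qquad \z^0=0,\quad \z^i=\{x\mid [x,\g]\subset\z^{i-1}\}. \]
A subalgebra is {\bf rational} if it is spanned by elements of $\log\Gamma$; there are countably many of these. By Mal'cev's theory \cite[Chapter 5]{CG}, a subalgebra $\h$ is rational if and only if $\Gamma\cap\exp\h$ is cocompact in $\exp\h$, and the center $\z^1$ is rational.

A {\bf complex nilmanifold} is a nilmanifold with an invariant complex structure. This is an operator $L$ on $\g$ with $L^2=-\Id$ and
\begin{equation}\label{int}
[Lx,Ly]-L[Lx,y]=[x,y]+L[x,Ly].
\end{equation}
Let $\ft\subset\g$ be central, rational and $L$-invariant. Right translations by $\exp\ft$ are also left translations. Hence the complex torus $T=\exp\ft/(\Gamma\cap\exp\ft)$ acts on $X$ freely and holomorphically, and preserves the invariant vector fields. The map $X\to X/T$ is a holomorphic principal bundle over a complex nilmanifold. We call $T$ a {\bf central torus} of $X$.

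\subsection{Locally homogeneous submanifolds}

\begin{definition}\label{lh}
A compact connected submanifold $Z\subset X$ is {\bf locally homogeneous} if all its tangent spaces are equal to one subalgebra $\h\subset\g$.
\end{definition}

In this case $Z=\Gamma gH$ for any point $\Gamma g\in Z$, where $H=\exp\h$. So $Z$ is the nilmanifold $(g^{-1}\Gamma g\cap H)\backslash H$. It follows that $\Ad_g\h$ is rational, although $\h$ itself need not be.

\begin{lemma}\label{orbit}
Let $Z$ be an irreducible subvariety of a complex nilmanifold.
\begin{description}
\item[(i)] The closed subgroup $\{g\in G\mid Zg=Z\}$ has Lie algebra $\bigcap_{x\in Z_\reg}T_xZ$.
\item[(ii)] If $T_xZ\subset\g$ is constant on a dense subset of $Z_\reg$, then $Z$ is a locally homogeneous submanifold.
\end{description}
\end{lemma}
\begin{pf}
(i) If the flow of $v\in\g$ preserves $Z$, then $v$ is tangent to $Z_\reg$. Conversely, let $v$ be tangent to $Z_\reg$. For every smooth form $\alpha$ we have $\int_Z\mathcal L_v\alpha=\int_Z d\iota_v\alpha+\int_Z\iota_vd\alpha=0$. So the flow preserves the current of integration, and hence its support.

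(ii) Let $\h$ be the constant tangent space. By (i), it is a subalgebra, and $Z$ is a union of orbits of $\exp\h$. These are immersed complex submanifolds of dimension $\dim Z$, so each meets $Z_\reg$ in a non-empty open set. Since $Z_\reg$ is connected, $Z$ is a single orbit. A compact orbit is an embedded submanifold.
\end{pf}

\subsection{Generic complex structures}

Let $Sp(1)$ be the group of unit quaternions, and put $U_L=\{e^{tL}\mid t\in\R\}$ for $L\in S^2$. All our exceptional sets come from the following form of a standard argument (\cite{Fu}, \cite{V}).

\begin{lemma}\label{generic}
Fix a countable family of subgroups of $Sp(1)$. For generic $L$, every member of the family which contains $U_L$ is equal to $Sp(1)$.
\end{lemma}
\begin{pf}
Suppose that a subgroup contains $U_L$ and $U_{L'}$, with $L'\neq\pm L$. Conjugating $U_{L'}$ by $U_L$, we find in it three circles with linearly independent axes. Their product contains a neighbourhood of $1$, so the subgroup is $Sp(1)$. Thus each proper subgroup excludes at most two values of $L$.
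\end{pf}

\section{Divisors and algebraic dimension}\label{secA}

\subsection{Semipositive forms on a nilpotent Lie algebra}

\begin{definition}
A form $\eta\in\Lambda^2\g^*$ is {\bf semipositive} if it has type $(1,1)$, that is, $\eta(Lx,Ly)=\eta(x,y)$, and $\eta(x,Lx)\geq0$ for all $x$.
\end{definition}

The kernel of a semipositive form is $L$-invariant. By the Cauchy--Schwarz inequality, it consists of all $x$ with $\eta(x,Lx)=0$. Recall also that an invariant 2-form is closed if and only if
\begin{equation}\label{closed}
\eta([v,x],y)+\eta(x,[v,y])=\eta(v,[x,y])\qquad\text{for all }v,x,y\in\g.
\end{equation}

The next statement is proved in \cite[Section 3.2]{FGV} by reduction to \cite{BG}, under the additional hypothesis that $\ker\eta$ defines a holomorphic foliation. We prove it directly and without that hypothesis. The subspaces $\g_k+L\g_k$ used below are familiar from \cite{CF}.

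\begin{lemma}\label{key}
Let $\eta$ be a closed semipositive form on a nilpotent Lie algebra $\g$ with a complex structure $L$. Then $[\g,\g]\subset\ker\eta$.
\end{lemma}
\begin{pf}
Since $\g_k=0$ for large $k$, it suffices to show that $\g_{k+1}\subset\ker\eta$ implies $\g_k\subset\ker\eta$ when $k\geq1$. Take $z\in\g_k$, and put
\[ A=\ad_{Lz},\qquad \fa=\g_{k+1}+L\g_{k+1}\subset\ker\eta. \]
By \eqref{int}, the operator $AL-LA$ takes values in $\fa$. As $A$ preserves $\g_{k+1}$, it therefore preserves $\fa$ and acts complex linearly on $\g/\fa$. Hence {\em the form $(e^{tA})^*\eta$ is semipositive for every $t\in\R$.}

By \eqref{closed} with $v=z$, we have $\eta(z,[\g,\g])=0$. So for every $x$,
\[ \eta(Lz,Ax)=-\eta(z,LAx)=-\eta(z,ALx)=0. \]
Since $e^{tA}$ is an automorphism of $\g$, equation \eqref{closed} with $v=Lz$ now gives
\[ \frac{d}{dt}\,\eta(e^{tA}x,e^{tA}y)=\eta(Lz,e^{tA}[x,y])=\eta(Lz,[x,y])=:\beta(x,y). \]
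Thus $(e^{tA})^*\eta=\eta+t\beta$. The cone of semipositive forms contains no line, so $\beta=0$. As $z\in[\g,\g]$, this gives $\eta(Lz,z)=0$, that is, $z\in\ker\eta$.
\end{pf}

\subsection{Divisors in complex and hypercomplex nilmanifolds}

We now average a current, as in \cite{FGV}, and divide by the stabilizer of a divisor, as in the classical theory of complex tori. Call a form $\eta\in\Lambda^2\g^*$ {\bf integral} if it takes integer values on $\log\Gamma\times\log\Gamma$. Since $\log\Gamma$ spans $\g$, the set of integral forms is countable.

\begin{proposition}\label{divisor}
If a complex nilmanifold $X=\Gamma\backslash G$ contains a divisor, then $\g$ carries a non-zero integral semipositive form.
\end{proposition}
\begin{pf}
For an irreducible divisor $D$, define $\eta_D\in\Lambda^2\g^*$ by
\[ \eta_D(u,v)=\int_D\iota_v\iota_u\Vol. \]
At $x\in D_\reg$, the integrand is a positive area form of the complex line $\g/T_xD$, evaluated on $u,v$. Hence $\eta_D$ is non-zero and semipositive, with kernel $\fs=\bigcap_{x\in D_\reg}T_xD$. The identity $\eta_D\wedge\iota_v\iota_u\Vol=\eta_D(u,v)\Vol$ shows that
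\begin{equation}\label{dual}
\int_X\eta_D\wedge\alpha=\int_D\alpha
\end{equation}
for all invariant forms $\alpha$ of degree $\dim_\R X-2$. Taking $\alpha=d\sigma$, we get $\int_Xd\eta_D\wedge\sigma=0$ for all invariant $\sigma$. So $\eta_D$ is closed.

By Lemma \ref{orbit} (i), the stabilizer $S\subset G$ of $D$ has Lie algebra $\fs$. By Lemma \ref{key}, it contains $[G,G]$. It then contains $\Gamma$ as well, since $\Gamma g\gamma=\Gamma g\,(g^{-1}\gamma^{-1}g\gamma)$ for $\gamma\in\Gamma$. Therefore $G/S$ is a compact torus, with complex Lie algebra $\g/\fs$. The projection $X\to G/S$ is a holomorphic submersion whose fibers are the $S$-orbits. So $D$ is the preimage of a divisor $D'\subset G/S$.

Apply \eqref{dual} to $D'$. On a torus every cohomology class has an invariant representative, so the non-zero semipositive form $\eta_{D'}$ is Poincar\'e dual to $D'$. Hence it takes integer values on the period lattice of $G/S$. This lattice contains the image of $\log\Gamma$, so the pullback of $\eta_{D'}$ to $\g$ is the required form.
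\end{pf}

\begin{pf}[Proof of Theorem \ref{thmA}]
A form of type $(1,1)$ for $L$ is fixed by $U_L$. Apply Lemma \ref{generic} to the stabilizers of the integral forms. We find that, for generic $L$, an integral semipositive form $\eta$ is fixed by $Sp(1)$. Choose $L'\in S^2$ anticommuting with $L$. Then
\[ 0\leq\eta(L'x,LL'x)=-\eta(L'x,L'Lx)=-\eta(x,Lx)\leq0 \]
for all $x$, so $\eta=0$. By Proposition \ref{divisor}, $X_L$ has no divisors. A meromorphic function on $X_L$ then has no poles, and is constant.
\end{pf}

\section{Subvarieties which are not trianalytic}\label{secC}

For an operator $L$ with $L^2=-\Id$, the identity $[Lx,Ly]=[x,y]$ is equivalent to
\begin{equation}\label{ab}
[Lx,y]=-[x,Ly],
\end{equation}
and it implies the integrability condition \eqref{int}. Since \eqref{ab} is linear in $L$, an abelian hypercomplex structure satisfies it for every $L\in S^2$.

\medskip

\begin{pf}[Proof of Theorem \ref{thmC}]
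Let $G=\HH^3$, with the product
\[ (a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+\bar ab'). \]
This group is two-step nilpotent. Put $\Lambda=\Z+\Z I+\Z J+\Z K$. Then $\Gamma=\Lambda\times\Lambda\times\Lambda$ is a cocompact lattice; let $X=\Gamma\backslash G$. The $\HH$-valued forms
\begin{equation}\label{frame}
da,\qquad db,\qquad dc-\bar a\,db
\end{equation}
are left-invariant, and identify each tangent space with $\g=\HH^3$. The bracket is
\[ [(a,b,c),(a',b',c')]=(0,\ 0,\ \bar ab'-\bar a'b). \]
Let $\HH$ act on $\g$ by left multiplication. For a unit quaternion $q$ we have $\overline{qa}\,qb'=\bar ab'$, so $[qx,qy]=[x,y]$. Thus $X$ is an abelian hypercomplex nilmanifold.

Given $L\in S^2\subset\HH$, let $Z(L)\subset X$ be the image of
\[ \{(L,b,0)\mid b\in\HH\}\subset G. \]
Two points of this set lie in the same $\Gamma$-orbit exactly when their $b$-coordinates differ by an element of $\Lambda$. So $Z(L)$ is an embedded torus $\HH/\Lambda$. By \eqref{frame} and $\bar L=-L$, its tangent space at every point is
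\[ \{(0,v,Lv)\mid v\in\HH\}\subset\g. \]
Left multiplication by $L'\in S^2$ preserves this space if and only if $L'L=LL'$, that is, $L'=\pm L$. Hence $Z(L)$ is a complex torus in $X_L$, and it is not trianalytic.
\end{pf}

\begin{remark}
The gap in \cite{AV} is in Step 3 of the proof of Theorem 5.2. The induction hypothesis is applied there to an arbitrary trianalytic locally homogeneous submanifold $X'$. But the exceptional set chosen in Step 2 accounts only for such submanifolds through the identity coset. In our example, $X'$ is a fiber of the map $X\to\HH/\Lambda$ given by the coordinate $a$. The fiber over $a$ is the hypercomplex torus
\[ \HH^2/\{(\lambda,\ \mu-\bar a\lambda)\mid\lambda,\mu\in\Lambda\}. \]
Each of these tori has a countable exceptional set, and these sets together cover $S^2$.
\end{remark}

\begin{remark}
Abelian hypercomplex nilmanifolds are HKT and have holonomy in $SL(n,\HH)$ (see \cite{BDV}). So the example also disproves \cite[Corollary 5.3]{AV} and the trianalyticity part of \cite[Conjecture 1.6]{AV}. It is consistent with \cite{SV}, since $Z(L)$ has codimension four.
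\end{remark}

\section{Subvarieties in the abelian case}

\subsection{Subvarieties of hypercomplex tori}

The following statement is known; see \cite[Subsection 5.1]{AV}, where it is deduced from the theory of trianalytic subvarieties. We use only the parity argument at the origin of that theory (\cite{Fu}, \cite{V}).

\begin{lemma}\label{torus}
Let $T$ be the quotient of a quaternionic vector space $V$ by a lattice of maximal rank. For generic $L$, every irreducible subvariety of $T_L$ is a translate of a subtorus of even dimension.
\end{lemma}
\begin{pf}
Apply Lemma \ref{generic} to the stabilizers of the integral classes in $H_*(T,\R)=\Lambda^*V$. Let $Z\subset T_L$ be irreducible of dimension $p>0$. Its class has type $(p,p)$, so it is fixed by $U_L$, and hence by $Sp(1)$. Let $\omega$ be the K\"ahler form of $L$ for an $Sp(1)$-invariant scalar product on $V$. An element of $S^2$ anticommuting with $L$ takes $\omega$ to $-\omega$. Therefore $0<\int_Z\omega^p=(-1)^p\int_Z\omega^p$, and $p$ is even.

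This applies to all irreducible subvarieties, so the singular locus of $Z$ has dimension at most $p-2$. Restrict a constant $(p,0)$-form to $Z_\reg$. If it vanished somewhere but not everywhere, its zero set would have pure dimension $p-1$. By the Remmert--Stein theorem, the closure of this set would be a subvariety of odd dimension, which is impossible. So the same $(p,0)$-forms vanish on all tangent spaces of $Z_\reg$, and these spaces coincide. Now apply Lemma \ref{orbit} (ii).
\end{pf}

\subsection{Subvarieties of principal torus bundles}

No quaternions appear in this subsection. We start with a known fact \cite[Proposition 3.3]{FGV}, and include its proof.

\begin{lemma}\label{forms}
A closed holomorphic 1-form $\theta$ on a complex nilmanifold is invariant.
\end{lemma}
\begin{pf}
By Nomizu's theorem \cite{No}, a closed form on a nilmanifold is cohomologous to an invariant one. Write $\theta=\alpha+du$ with $\alpha$ invariant. For $v\in\g^{0,1}$, the function $v(u)=-\alpha(v)$ is constant. Its integral is zero, because invariant vector fields preserve $\Vol$. Hence $u$ is holomorphic, and so constant.
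\end{pf}

\begin{proposition}\label{lift}
Let $T$ be a central torus of a complex nilmanifold $X$, and $\pi\colon X\to Y=X/T$ the projection. Assume that $Y$ has no divisors, and that every irreducible subvariety of $T$ is a translate of a subtorus. Then every irreducible subvariety $Z\subset X$ with $\pi(Z)=Y$ is a locally homogeneous submanifold.
\end{proposition}
\begin{pf}[Proof. Step 1]
We reduce to the case $\dim Z=\dim Y$. Put $r=\dim Z-\dim Y$. Each component of each fiber of $Z\to Y$ has dimension at least $r$, and is an orbit of a complex subtorus of $T$. Hence $Z$ is the union of the analytic sets
\[ \{x\mid xT'\subset Z\}=\bigcap_{t\in T'}Zt, \]
where $T'$ runs over the countably many complex subtori of dimension at least $r$. By Baire's theorem and irreducibility, one of these sets is $Z$. Then $Z$ is the preimage of the subvariety $Z/T'\subset X/T'$. The latter maps onto $Y$ and has dimension at most $\dim Y$, hence exactly $\dim Y$. The preimage in $X$ of a locally homogeneous submanifold of $X/T'$ is locally homogeneous. So we may replace $X,T,Z$ by their quotients by $T'$; the hypothesis on $T$ will not be used again.

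\medskip\noindent{\bf Step 2:}
There is now a proper subvariety $B\subset Y$ such that $Z^\circ=Z\setminus\pi^{-1}(B)$ is a finite unramified covering of $Y\setminus B$. Since $Y$ has no divisors, $B$ has codimension at least two. So the preimage $U\subset G$ of $Y\setminus B$ is connected and simply connected. The submersion $U\to Y\setminus B$ therefore has finitely many lifts $s\colon U\to Z^\circ$. They are holomorphic submersions, and their images cover $Z^\circ$. The group $\Gamma$ permutes them, so a subgroup $\Gamma'$ of finite index fixes them all.

Write such a lift as
\[ s(g)=\Gamma g\cdot f(g), \]
where $f\colon U\to T$ is holomorphic and $\Gamma'$-invariant. Then $df$ is a closed holomorphic 1-form with values in the Lie algebra $\ft$ of $T$. By Hartogs' theorem it extends to $G$, and it descends to the nilmanifold $\Gamma'\backslash G$. By Lemma \ref{forms}, it is a constant linear map $\theta\colon\g\to\ft$.

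Since $T$ is central, $ds=\Id+\theta$. Thus $T_xZ=(\Id+\theta)\g$ at all points $x$ of the open set $s(U)\subset Z^\circ$. So $T_xZ$ is locally constant on $Z^\circ$, which is connected and dense in $Z$. Lemma \ref{orbit} (ii) finishes the proof.
\end{pf}

\subsection{The proof of Theorem \ref{thmB}}\label{secB}

As observed in \cite{AV}, equation \eqref{ab} and induction on $i$ show that each $\z^i$ is $\HH$-invariant. Each of the three parts below discards countably many $L$.

\medskip

\begin{pf}[Proof of (i)]
We use induction on $\dim X$, starting from a point. Let $T$ be the central torus with Lie algebra $\z^1$, and $\pi\colon X\to Y=X/T$ the projection. Then $Y$ is an abelian hypercomplex nilmanifold of smaller dimension. Take any $L$ for which (i) holds on $Y$ and Lemma \ref{torus} holds on $T$.

Let $Z\subset X_L$ be irreducible. By Remmert's theorem, $Y'=\pi(Z)$ is an irreducible subvariety of $Y_L$. So it is locally homogeneous of even dimension. It has no divisors, since these would have odd dimension. Its preimage $X'=\pi^{-1}(Y')$ is locally homogeneous too. Thus $X'$ is a complex nilmanifold $(g^{-1}\Gamma g\cap G')\backslash G'$, where $G'$ contains $\exp\z^1$. Conjugation by $g$ fixes the center, so {\em the same} torus $T$ is a central torus of $X'$, with quotient $Y'$. By Proposition \ref{lift}, $Z$ is locally homogeneous in $X'$, and hence in $X$.

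Finally, $\dim Z-\dim Y'$ is the dimension of a general fiber of $Z\to Y'$. This fiber is a subvariety of $T_L$, so its dimension is even.
\end{pf}

\begin{pf}[Proof of (ii). Step 1]
Let $\h\subset\g$ be a subalgebra and $q\in Sp(1)$. Call $\varphi\in GL(\h)$ a {\bf lift} of $q$ if
\[ [\varphi x,\varphi y]=[x,y]\ \text{ on }\h,\qquad \varphi x-qx\in\z^{i-1}\ \text{ for all $i$ and all }x\in\h\cap\z^i. \]
Products and inverses of lifts are lifts of the products and inverses. So the elements which have a lift form a subgroup $Q(\h)\subset Sp(1)$. Since $\Ad_g$ acts trivially on each $\z^i/\z^{i-1}$, we have $Q(\Ad_g\h)=Q(\h)$.

Apply Lemma \ref{generic} to the groups $Q(\fr)$ with $\fr$ rational. Let $\h$ be the tangent algebra of $Z$, given by (i); it is conjugate to a rational subalgebra. By \eqref{ab}, $e^{tL}|_\h$ is a lift of $e^{tL}$. Hence $Q(\h)=Sp(1)$. Put $\ell=L|_\h$, and let $j$ be a lift of some $L'\in S^2$ anticommuting with $L$.

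\medskip\noindent{\bf Step 2:}
We correct $j$ so that $j\ell=-\ell j$ and $j^2=-\Id$. This is an instance of the usual lifting of a finite group through a unipotent extension.

The lifts of $1$ form a group $N$ of unipotent operators, defined by polynomial equations. For $u\in N$, the operator $u^t=\exp(t\log u)$ is polynomial in $t$. It lies in $N$ for all $t\in\Z$, and hence for all $t\in\R$.

The operator $m=-j\ell j^{-1}$ is a lift of $L$, and $m^2=-\Id$. So $u=\ell m^{-1}$ lies in $N$ and satisfies $mum^{-1}=u^{-1}$. It follows that $u^{1/2}mu^{-1/2}=um=\ell$. After replacing $j$ by $u^{1/2}j$, we have $j\ell=-\ell j$. Now $n=-j^2$ lies in $N$ and commutes with $j$ and $\ell$. After replacing $j$ by $jn^{-1/2}$, we also have $j^2=-\Id$.

The operators $\ell$, $j$, $\ell j$ satisfy the quaternionic relations. Being lifts, they satisfy $[\varphi x,\varphi y]=[x,y]$. So they form an abelian hypercomplex structure on $\h$, and hence on the nilmanifold $Z$.
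\end{pf}

\begin{pf}[Proof of (iii)]
For a rational subalgebra $\fr$, let $R(\fr)\subset Sp(1)$ be the subgroup preserving each of the subspaces $\Ad_g^{-1}\fr$, $g\in G$. Apply Lemma \ref{generic} to these groups, and consider the real analytic sets
\[ E(\fr)=\{g\in G\mid \Ad_g^{-1}\fr\text{ is $L$-invariant}\}. \]
Let $\Gamma g$ be a point of an irreducible subvariety which is not trianalytic, and let $\h$ be its tangent algebra. Then $\fr=\Ad_g\h$ is rational and $g\in E(\fr)$. Since $\h$ is not $\HH$-invariant, $R(\fr)\neq Sp(1)$. So $R(\fr)$ does not contain $U_L$, which means that $E(\fr)\neq G$. Thus all such $g$ lie in a countable union of proper real analytic subsets of $G$, and this union has measure zero.
\end{pf}

{\small
\begin{thebibliography}{FGV}

\bibitem[AV]{AV} A. Abasheva, M. Verbitsky, {\em Algebraic dimension and complex subvarieties of hypercomplex nilmanifolds}, arXiv:2103.05528, version of March 2021.

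\bibitem[BDV]{BDV} M. L. Barberis, I. Dotti, M. Verbitsky, {\em Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry}, Math. Res. Lett. 16 (2009), 331--347.

\bibitem[BG]{BG} C. Benson, C. Gordon, {\em K\"ahler and symplectic structures on nilmanifolds}, Topology 27 (1988), 513--518.

\bibitem[CF]{CF} S. Console, A. Fino, {\em Dolbeault cohomology of compact nilmanifolds}, Transform. Groups 6 (2001), 111--124.

\bibitem[CG]{CG} L. Corwin, F. Greenleaf, {\em Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[De]{De} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[FGV]{FGV} A. Fino, G. Grantcharov, M. Verbitsky, {\em Algebraic dimension of complex nilmanifolds}, J. Math. Pures Appl. 118 (2018), 204--218. Cited according to arXiv:1603.01877.

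\bibitem[Fu]{Fu} A. Fujiki, {\em On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. 10 (1987), 105--165.

\bibitem[Go]{Go} Y. Gorginyan, {\em Complex curves in hypercomplex nilmanifolds with $\HH$-solvable Lie algebras}, arXiv:2207.12561.

\bibitem[No]{No} K. Nomizu, {\em On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, {\em Subvarieties of hypercomplex manifolds with holonomy in $SL(n,\HH)$}, arXiv:1202.0222.

\bibitem[V]{V} M. Verbitsky, {\em Tri-analytic subvarieties of hyperkaehler manifolds}, Geom. Funct. Anal. 5 (1995), 92--104.

\end{thebibliography}
}

\end{document}
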